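# Computing the Wadge Degrees of Unambiguous Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Wadge degree of the ω-language of a deterministic or unambiguous Petri net is computable. More generally, this holds for every net with a bounded number of accepting runs on each ω-word. Wagner's decidability theorem for regular ω-languages thus extends to these nets, with any number of unbounded places. We also determine their Wadge hierarchy: it coincides with that of deterministic nets and has length $\omega^{\omega^2}$. Inclusion and equivalence are decidable for them as well. The hypothesis cannot be weakened to finitely many accepting runs on each ω-word, since it then becomes undecidable whether the language is open.

## 1 Introduction

The topological theory of regular ω-languages is completely effective. Landweber showed how to locate such a language in the Borel hierarchy [Lan69]. Wagner described the much finer hierarchy given by continuous reductions, proved that its length is $\omega^\omega$, and gave an algorithm computing the position of a language in it [Wag79]. Much later work asks how far this extends to machines with infinitely many configurations. Wadge hierarchies have been described, for instance, for deterministic pushdown automata [Dup03] and deterministic Turing machines [Sel03].

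For Petri nets, whose study on infinite words goes back to Valk [Val83], no general algorithm exists. Finkel proved that non-deterministic nets reach the Wadge degree of every effective analytic set, that it is $\Pi^1_2$-hard to tell whether their language is Borel, and that their equivalence problem is $\Pi^1_2$-complete [Fin17]. Skrzypczak obtained a non-Borel language with a single counter [Skr17].

Restricting non-determinism lowers the topological complexity. Duparc, Finkel and Ressayre described the Wadge hierarchy of deterministic nets, whose length is $\omega^{\omega^2}$ [DFR14]. To our knowledge, however, an algorithm computing degrees was known only for deterministic nets with one counter [Fin01]. Finkel and Skrzypczak proved that unambiguous nets accept only $\mathbf\Delta^0_3$-sets [FS21]. Their determinisation uses zero tests and copying of counters, so it gives no decision procedure, and it does not identify the Wadge degrees that occur.

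We settle both questions for all *boundedly ambiguous* nets, those with a uniformly bounded number of accepting runs on each ω-word. Their Wadge degrees are computable, and are exactly the degrees of deterministic nets. We also show that inclusion and equivalence are decidable for them, which extends to infinite words a theorem of Czerwiński and Hofman [CH25].

The main difficulty is that the topology of an unambiguous net can observe zero tests. A net may guess that the rest of its input is $a^\omega$ and decrement a counter, while the run making the opposite guess keeps that counter intact. The continuation $a^\omega$ is then rejected precisely when the counter is empty. This can happen arbitrarily often, on different counters, and the Wadge degree records transfinite alternations of such events.

We express these alternations by games with nested loops. Playing against an opponent built from idempotent ultrafilters, we extract from a strategy a finite witness made of firing sequences and rational vectors. We then decide the existence of a witness using Reinhardt's theorem on nested zero tests [Rei08]. The argument builds on Wagner's chains, on the ordering of firing sequences that Jančar used to decide a fairness problem [Jan90], and on Leroux's analysis of the associated cones [Ler11, Ler12].

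Section 2 recalls counter automata and Section 3 the Wadge hierarchy. Section 4 contains the main results, and Section 5 some concluding remarks. The theorem on games is proved in two annexes.

## 2 Counter Automata

We view a Petri net as a real-time *blind counter automaton* $\mathcal A$. It has a finite set $K$ of states, a finite alphabet $\Sigma$, an initial configuration in $K\times\mathbb N^k$, a family $\mathcal F\subseteq 2^K$, and a finite set of transitions $(q,a,t,q')\in K\times\Sigma\times\mathbb Z^k\times K$. Each transition has an upward closed guard $G\subseteq\mathbb N^k$, given by its minimal elements, with $G+t\subseteq\mathbb N^k$. It reads $a$ and leads from $(q,c)$ to $(q',c+t)$ when $c\in G$.

A run on an ω-word is *accepting* if the set of states it visits infinitely often belongs to $\mathcal F$. Büchi acceptance is a special case. The accepted ω-language is denoted by $L(\mathcal A)$.

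The net is *boundedly ambiguous* if, for some $b$, every ω-word has at most $b$ accepting runs. It is *unambiguous* if one can take $b=1$, as is the case for deterministic nets.

A configuration is *live* if some ω-word is accepted from it. The live configurations form an upward closed set. Its minimal elements are computable, by the method of Valk and Jantzen and the decidability of emptiness [VJ85].

**Definition 2.1.** A *Petri set* is a set $\{x\in\mathbb N^n \mid c\to^*(x,c')\}$, where $\to^*$ is the reachability relation of a place/transition net with markings in $\mathbb N^{n+n'}$, and $c,c'$ are fixed.

Petri sets, also called sections, effectively include the semilinear sets and the reachability relations of nets. They are effectively closed under union, intersection, product and projection.

A relation $R\subseteq\mathbb N^n\times\mathbb N^n$ is *monotone* if $(x,y)\in R$ implies $(x+z,y+z)\in R$ for all $z\in\mathbb N^n$. *Extended Petri sets* are obtained from Petri sets by the four operations above and by reflexive transitive closure of monotone relations.

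**Theorem 2.2** (Reinhardt [Rei08], see also [GCL25]). *Emptiness of extended Petri sets is decidable.*

This is usually stated as the decidability of reachability when the counters are ordered and each zero test concerns an initial segment of them. Such machines generate all extended Petri sets. For the closure of $R$, repeatedly generate $(x,y)\in R$ in auxiliary counters, subtract $x$ from the main counters, and add $y$, checking both transfers by zero tests on the auxiliary counters.

## 3 Hierarchies in a Cantor Space

We give $\Sigma^\omega$ the Cantor topology. We write $L\le_W L'$ if $L=f^{-1}(L')$ for a continuous map $f$. The classes of the induced equivalence $\equiv_W$ are the *Wadge degrees*. The *join* of $L$ and $L'$ is $L\oplus L'=0L\cup1L'$.

The *sum* $B+A$ uses two letters $b_+,b_-$ outside the alphabet of $A$. It consists of $A$, the words $ub_+x$ with $x\in B$, and the words $ub_-x$ with $x\notin B$, where $u$ is a finite word over the alphabet of $A$.

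For $m\ge0$ and a sign $\varepsilon\in\{+,-\}$, let
$$\mathrm{Par}_m^\varepsilon=\{x\in\{0,\dots,m\}^\omega \mid \varepsilon\cdot(-1)^{m-\limsup x}=+\}.$$
Define sets $\Omega^\varepsilon_\alpha$ for $0<\alpha<\omega_1^\omega$ as follows, recoding alphabets when necessary.

- If $\alpha=\omega_1^m$, then $\Omega_\alpha^\varepsilon=\mathrm{Par}_m^\varepsilon$.
- If $\alpha=\beta+\omega_1^m$, with $\beta$ a non-zero multiple of $\omega_1^m$, then $\Omega_\alpha^\varepsilon=\Omega_\beta^++\mathrm{Par}_m^\varepsilon$.
- Otherwise $\alpha$ is the limit of a strictly increasing sequence $(\alpha_n)$. Then $\Omega_\alpha^-=\bigcup_n0^n1\,\Omega^+_{\alpha_n}$ and $\Omega_\alpha^+=\Omega_\alpha^-\cup\{0^\omega\}$.

**Theorem 3.1** (Wadge, Duparc; see [Wad83, Dup01, DFR01]). *The sets $\Omega^+_\alpha$ and $\Omega^-_\alpha$ are incomparable, each is equivalent to the complement of the other, and both reduce to $\Omega_\beta^\pm$ for $\beta>\alpha$. The two sets $\Omega_\beta^++\Omega_\alpha^\pm$ represent the two degrees $\Omega^\pm_{\beta+\alpha}$. Every set $L$ reducible to a regular ω-language is equivalent to exactly one set among the $\Omega^+_\alpha$, $\Omega^-_\alpha$ and $\Omega^+_\alpha\oplus\Omega^-_\alpha$.*

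We denote this last ordinal $\alpha$ by $\deg L$. An ordinal is *small* if it is a finite sum of ordinals $\omega_1^m\cdot\omega^k$ with $m,k\in\mathbb N$. Small ordinals have finite normal forms, and their order type is $(\omega^\omega)^\omega=\omega^{\omega^2}$.

## 4 Wadge Degrees of Boundedly Ambiguous Petri Nets

Our main result is the following.

**Theorem 4.1.** *The Wadge degrees of ω-languages of boundedly ambiguous Petri nets are exactly those of the sets $\Omega_\alpha^+$, $\Omega_\alpha^-$ and $\Omega_\alpha^+\oplus\Omega_\alpha^-$, for small $\alpha>0$. Each is attained by a deterministic net. Given a boundedly ambiguous net, one can compute $\alpha$ and determine which of the three cases holds.*

### 4.1 A deterministic system

Fix a boundedly ambiguous net $\mathcal A$. The next lemma combines the bound on live runs from [FS21] with an abstraction of the kind used on finite words in [CFH20, CH25].

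**Lemma 4.2.** *One can construct a complete deterministic transition system $\mathcal S$ over $\Sigma$, with configurations $Z\subseteq\mathbb N^d$ and initial configuration $z_0$, which accepts $L(\mathcal A)$. Each non-empty finite path has one of finitely many* types*, and:*

1. *the type of a concatenation is determined by the types of its factors;*
2. *acceptance of an infinite concatenation is an effectively ω-regular property of its sequence of types, unchanged by grouping factors or deleting a prefix;*
3. *for each type $\tau$, the set $R_\tau$ of pairs of configurations joined by a path of type $\tau$ is effectively a Petri set.*

**Proof.** Let $b$ bound the ambiguity, and let $n$ be the number of minimal live configurations. A finite word has at most $N=bn$ runs ending in live configurations. Otherwise $b+1$ of them would end above the same live configuration and would have a common accepting continuation.

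For a threshold $M$, a *rough run* is a sequence of transitions executed with the following changes. Every counter value at least $M$ is replaced by $\infty$, and every configuration must lie above a live one. Rough runs are the runs of a finite automaton, and they include all true runs through live configurations.

We claim that, for large $M$, each finite word has at most $N$ rough runs. Take the synchronous product of $N+1$ copies of $\mathcal A$, recording which pairs of copies have already used different transitions. Let $B$ be the set of configurations from which one can reach a configuration where all pairs have differed and all copies are live. This set is upward closed and excludes the initial configuration. Let $M$ exceed all entries of its minimal elements.

If a rounded vector lies above an element of $B$, so did the vector before rounding. Hence the property of lying above an element of $B$ propagates backwards along rough runs. Therefore $N+1$ distinct rough runs on one word would put the initial configuration in $B$, which proves the claim. We can find a threshold and a bound on the number of rough runs by search, as checking them is a problem about finite automata.

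After reading $u$, the system $\mathcal S$ stores one entry for each rough run on $u$, in lexicographic order. The entry contains the last rough configuration, together with the true counter values, or with the flag *blocked* if a true guard has failed. The *control* is all this information except the true counter values. An infinite path is accepting if its entries contain an infinite branch which is never blocked and satisfies the Muller condition.

The type of a path records its initial and final controls. For each unblocked final entry, it also records the initial entry from which it descends and the set of states visited in between. This gives (1) and (2).

For (3), a net guesses the input word and follows its rough runs in its finite control. For each final entry with an unblocked initial ancestor, it guesses the branch leading to that entry and simulates it on a private copy of the counters. If the final entry is blocked, the copy is frozen at a guessed moment. The conditions on the initial and final values, including the failure of the guard at each frozen copy, are semilinear. ∎

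Mapping an ω-word to the sequence of types of its single steps reduces $L(\mathcal A)$ to a regular ω-language. Theorem 3.1 therefore applies to it.

### 4.2 Degrees and iterated operators

Let $L_z$ be the ω-language accepted from $z\in Z$. Put
$$U^\varepsilon_\alpha=\{z\mid\Omega_\alpha^\varepsilon\le_W L_z\},\qquad U_\alpha=U_\alpha^+\cap U_\alpha^-,\qquad U_0=Z,\qquad U_{<\alpha}=\bigcap_{\beta<\alpha}U_\beta .$$
These sets are closed under predecessors.

For $U\subseteq Z$ closed under predecessors, let $H_m^\varepsilon(U)$ be the set of $z$ for which there is a continuous reduction $g$ of $\mathrm{Par}_m^\varepsilon$ to $L_z$ such that the path from $z$ on every word $g(x)$ stays in $U$. This set is contained in $U$, is closed under predecessors, and increases with $U$. Put $\Phi_m=H_m^+\circ H_m^-$, and iterate $\Phi_m$ transfinitely by taking intersections at limits.

**Lemma 4.3.** *Let $\beta<\omega_1^\omega$ be a multiple of $\delta=\omega_1^m$, possibly zero.*

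1. $U^\varepsilon_{\beta+\delta}=H_m^\varepsilon(U_\beta)$.
2. *If $\alpha$ has cofinality $\omega$, then $U_\alpha^\varepsilon=H_0^\varepsilon(U_{<\alpha})$.*
3. *If $\gamma$ is a countable limit ordinal, then $\Phi_m^\gamma(U_\beta)=U_{<\beta+\delta\gamma}$.*

**Proof.** (1) The case $\beta=0$ is the definition. Otherwise, suppose that $g$ reduces $\Omega^+_\beta+\mathrm{Par}^\varepsilon_m$ to $L_z$, and let $x\in\{0,\dots,m\}^\omega$. Any prefix of $g(x)$ is determined by a prefix of $x$, after which $b_+$ or $b_-$ may still be played. So the path on $g(x)$ stays in $U_\beta$. Conversely, a reduction of $\mathrm{Par}_m^\varepsilon$ whose paths stay in $U_\beta$ can be continued appropriately when $b_+$ or $b_-$ appears.

(2) The same argument applies to the image of $0^\omega$ and the words $0^n1x$.

(3) By (1),
$$U_{\beta+\delta\cdot2}\subseteq\Phi_m(U_\beta)\subseteq U_{\beta+\delta}.$$
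This gives the case $\gamma=\omega$. Now let $\alpha=\beta+\delta\gamma$, with $\gamma$ a countable limit. Since $H_m^\varepsilon(U)\subseteq H_0^\varepsilon(U)$, part (2) gives $\Phi_m(U_{<\alpha})\subseteq U_\alpha\subseteq U_{<\alpha}$. Hence $\Phi_m^\omega(U_{<\alpha})=\Phi_m^\omega(U_\alpha)=U_{<\alpha+\delta\omega}$. The assertion follows by induction on $\gamma$. ∎

A *term* is an expression built from $Z$ using intersection and the operators $H_m^\varepsilon$ and $\Phi_m^{\omega^k}$. We identify it with the set it denotes. By Lemma 4.3, a term for $U_\alpha^\varepsilon$ can be computed from any small $\alpha>0$. We must decide whether $z_0$ belongs to a given term, and show that no other ordinals are needed.

### 4.3 Games with nested loops

*Programs* are given by the grammar
$$\pi::=p\ \mid\ \pi\pi\ \mid\ [\pi]^\dagger\ \mid\ [\pi]^* ,$$
where the *points* $p$ are distinct symbols. A loop $[\pi]^\dagger$ is *free*. A loop $[\pi]^*$ is *bounded*: its number of passes is announced on entry. Executions are the following words, where $\ell$ is the name of the loop:
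$$\mathrm{Ex}(p)=\{p\},\qquad \mathrm{Ex}(\pi\pi')=\mathrm{Ex}(\pi)\,\mathrm{Ex}(\pi'),$$
$$\mathrm{Ex}([\pi]^\dagger)=(\ell\,\mathrm{Ex}(\pi))^+,\qquad \mathrm{Ex}([\pi]^*)=\bigcup_{N\ge1}(\ell,N)\,(\ell\,\mathrm{Ex}(\pi))^N .$$
An opponent chooses the execution. A *strategy* assigns a value in $\mathbb N^d$ to each prefix of an execution that ends with a point.

A vector $x\in\mathbb N^D$ lists one value for each point, and $x|\ell$ is its restriction to the points of the loop $\ell$. A *specification* consists of a program, a Petri set $R_0\subseteq\mathbb N^D$, and, for each loop $\ell$, a Petri set $R_\ell$ of pairs $(x|\ell,x'|\ell)$.

**Definition 4.4.** A strategy is *winning* if, whenever a point $p$ is executed, there is $x\in R_0$ such that:

- $x$ gives the latest values of $p$ and of all points to its left;
- for each loop $\ell$ containing $p$ whose current pass is not the first, $(y,x|\ell)\in R_\ell$, where $y$ lists the latest values of the points of $\ell$ at the end of the preceding pass.

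We also need a second notion of winning. To *draw* $u$ from an ultrafilter $\mu$ means to quantify over $\mu$-almost all $u$. Successive draws are nested in the order in which they are made. They determine an ultrafilter, to which "almost surely" (a.s.) refers. The *law* of a function of the draws is the image ultrafilter. A function with finite range is a.s. constant.

For ultrafilters on words, $\mu\nu$ is the law of $uv$ when $u$ is drawn from $\mu$ and then $v$ from $\nu$. This product is associative and continuous in $\mu$. Recall that a non-empty compact Hausdorff semigroup whose product is continuous in its left argument has an idempotent [HS98]. Fix an ultrafilter $\mathfrak g$ on the positive integers with $\mathfrak g+\mathfrak g=\mathfrak g$.

We attach to each program an ultrafilter on its executions. It is principal for a point, and is the product for a concatenation. For a loop $\ell$, let $\nu$ be the law of a single pass, that is, of the letter $\ell$ followed by an execution of the body.

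- If $\ell$ is bounded, draw $N$ from $\mathfrak g$, write $(\ell,N)$, and draw from $\nu^N$.
- If $\ell$ is free, consider the compact semigroup of all $\eta'\nu$, with $\eta'$ an ultrafilter on finite sequences of passes. Choose an idempotent $\mu=\eta'\nu$ and attach it to $\ell$. With $\eta=\mu\eta'$ we have
$$\mu\mu=\mu,\qquad\eta\nu=\mu,\qquad\mu\eta=\eta.\tag{1}$$

We next single out some passes. A *selection* specifies a number $n\ge1$ of selected passes for each outermost loop and, recursively, a selection for each of these passes. The corresponding *marked execution* of a loop is drawn according to
$$\mu\,\prod_{i=1}^n\big(\bullet\,\eta\,\underline\nu\,\mu\big)\qquad\text{or}\qquad \circ\,\Big(\ell,\sum_j g_j\Big)\,\nu^{g_0}\prod_{i=1}^n\big(\bullet\,\nu^{g_{2i-1}-1}\,\underline\nu\,\nu^{g_{2i}}\big),$$
for a free or a bounded loop respectively. The integers $g_0,\dots,g_{2n}$ are drawn from $\mathfrak g$ just after the mark $\circ$. The underlined factors are the selected passes, drawn recursively with their own marks. Strategies do not see the marks. The *past* of a mark is the list of draws preceding it.

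By (1) and the choice of $\mathfrak g$, forgetting all marks gives back the ultrafilter of the program. The same identities give the following property.

**Homogeneity.** *Suppose that a loop has at least two selected passes. Forget one of them, with the marks inside it and with either its own mark $\bullet$ or that of the next selected pass. The result has the law of the smaller selection. This remains true when the draws preceding the merged ones are fixed.*

A *thread* chooses one selected pass in each loop, from the outside inwards. Given a strategy, it determines a vector $X\in\mathbb N^D$ of values, and we also use $X$ to name the thread. We write $\lambda_\ell$ for its mark $\bullet$ in $\ell$. We write $\kappa_\ell$ for its mark $\circ$ if $\ell$ is bounded, and put $\kappa_\ell=\lambda_\ell$ if $\ell$ is free.

Threads $X,X'$ form an *$\ell$-pair* if they make the same choices in the loops surrounding $\ell$, and $X$ chooses an earlier pass of $\ell$ than $X'$. By homogeneity, the laws of $X$ and of $(X|\ell,X'|\ell)$ do not depend on the selection or on the threads. A strategy is *generically winning* if a.s. $X\in R_0$ and $(X|\ell,X'|\ell)\in R_\ell$ for every $\ell$-pair and every loop $\ell$.

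**Theorem 4.5.** *There is a decidable property of specifications, called* having a witness*, such that:*

1. *if there is a witness, there is a winning strategy;*
2. *if there is a generically winning strategy, there is a witness;*
3. *if there is a generically winning strategy, and more than $dr$ bounded loops have the same set of $r$ points, then one of these loops can be made free so that there is still a witness.*

The proof is given in Annexe 2.

### 4.4 Deciding the terms

We translate operators into programs, always using fresh points. Let $\chi_0^\varepsilon=[p]^\dagger$ and $\chi_{m+1}^\varepsilon=[p\,\chi_m^{-\varepsilon}]^\dagger$, and give the outer loop of each the sign $\varepsilon$. The program of $H_m^\varepsilon$ is $\chi_m^\varepsilon$. The program of $\Phi_m^{\omega^k}$ is $\chi_m^+\chi_m^-$ surrounded by $k$ bounded loops.

The program of a term is a point $p_0$ followed by the programs of its operators in prefix order. The *parent* of a point is the preceding point, with one exception. The first point of an operator has as parent the last point of the nearest operator above it in the term, or $p_0$ if there is none.

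In an execution, an occurrence of a point that opens a repeated pass of a loop is *linked* to the last point of the preceding pass. Every other occurrence, except that of $p_0$, is linked to the latest occurrence of its parent.

A *realisation from $z$* is a strategy giving $p_0$ the value $z$, together with a non-empty path of $\mathcal S$ between the values at the ends of each link, depending only on the execution so far. We require the following whenever the opponent stays forever in one copy of some $\chi_m^\varepsilon$: the resulting infinite path is accepting if and only if the outermost loop repeated infinitely often has sign $+$.

**Lemma 4.6.** *Let $O$ be one of the operators, and let $U$ be closed under predecessors. Then $z\in O(U)$ if and only if the program of $O$, preceded by $p_0$, has a realisation from $z$ all of whose executions end in $U$. Consequently, $z$ belongs to a term if and only if its program has a realisation from $z$.*

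**Proof.** Number the loops of $\chi_m^\varepsilon$ from $0$ to $m$, starting inside. Listing the loops that are repeated identifies its infinite executions with $\{0,\dots,m\}^\omega$, and those of sign $+$ with $\mathrm{Par}_m^\varepsilon$. A realisation thus gives a continuous reduction. Its paths stay in $U$, because every partial execution can be completed.

Conversely, let $g$ be a reduction whose paths stay in $U$. Feed it the numbers of the repeated loops. At each point, also feed it one or more zeros, enough to determine a further output letter, and use that letter for the link. The zeros do not change the limit superior, so this is a realisation.

Concatenation of programs corresponds to composition of operators. A bounded loop around the program of $O$ corresponds to $\bigcap_{N\ge1}O^N$. Finally, the two sides of an intersection are realised independently from the same configuration. ∎

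**Proposition 4.7.** *One can decide whether $z_0$ belongs to a given term $t$. Moreover, if $k>2d(m+1)$ and $z_0\in\Phi_m^{\omega^k}(t)$, then $z_0\in\Phi_m^\gamma(t)$ for every ordinal $\gamma$.*

**Proof.** A *labelling* assigns a type $\tau(p)$ to the link from the parent of each point $p\neq p_0$, and a type $\tau(\ell)$ to the link repeating each loop $\ell$. It is *correct* if, in each $\chi_m^\varepsilon$, the sequence of labels of an infinite execution is accepting exactly when that execution has sign $+$. There are finitely many labellings, and correctness is decidable by Lemma 4.2(2).

A labelling defines a specification. The set $R_0$ requires $x_{p_0}=z_0$ and $(x_{\mathrm{parent}(p)},x_p)\in R_{\tau(p)}$ for all $p\ne p_0$. The set $R_\ell$ requires the last point of its first argument and the first point of its second argument to be related by $R_{\tau(\ell)}$. A winning strategy for a correct labelling yields a realisation from $z_0$.

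Conversely, take a realisation from $z_0$. Let $\tau(p)$ be the a.s. type of the path from the parent of $p$ to $p$ in a thread. Let $\tau(\ell)$ be the a.s. type of the path from the last point of $\ell$ in $X$ to its first point in $X'$, for an $\ell$-pair $X,X'$. The realisation is generically winning for this labelling. We show that the labelling is correct.

Fix a loop $\ell$ of some $\chi_m^\varepsilon$, with first point $p$. Let $e$ be the a.s. type of the path between the occurrences of $p$ in two selected passes. Any complete pass of $\ell$ can be used as the shape of a selection. Consecutive selected occurrences are then a.s. joined by paths whose types are the corresponding labels. Hence the product of the labels along any pass, followed by $\tau(\ell)$, is $e$. It remains to see that $e^\omega$ is accepting exactly when $\ell$ has sign $+$.

Fix typical values for the draws preceding the loop. A sequence $u$ of complete passes determines the occurrence of $p$ that opens the next pass. The two selected occurrences correspond to $u$ and $uu'$, where $u$ is drawn from $\eta$ and $u'$ from $\zeta=\nu\eta$. By (1), $\eta\zeta=\eta$ and $\zeta\zeta=\zeta$.

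Let $A$ be the set of $u$ such that the path from $u$ to $uu'$ has type $e$ for $\zeta$-almost all $u'$. Let $A'$ be the set of $u\in A$ such that $uu'\in A$ for $\zeta$-almost all $u'$. Then $A'\in\eta$, and $u\in A'$ implies $uu'\in A'$ for $\zeta$-almost all $u'$. Choosing successive extensions in $A'$, we obtain an execution that repeats $\ell$ forever and whose path has a tail of type $e^\omega$. Since we have a realisation, $e^\omega$ has the required sign.

By Lemma 4.6 and Theorem 4.5, $z_0\in t$ if and only if some correct labelling has a witness. This is decidable.

For the second assertion, apply Theorem 4.5(3) to the program of $\Phi_m^{\omega^k}(t)$, with $r=2(m+1)$. We obtain a realisation in which one of the first $k$ bounded loops has become free. Consider the first time this loop is entered. Let $S$ be the closure under predecessors of the set consisting of $z_0$ and all possible values at the ends of its passes.

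From each of these values the opponent may ask for another pass, so $S\subseteq\Phi_m(S)$ by Lemma 4.6. He may also continue until the program of $t$ begins, so $S\subseteq t$. By induction, $S\subseteq\Phi_m^\gamma(t)$ for all $\gamma$. ∎

The existence part of Theorem 4.1 belongs to the theory of deterministic nets [DFR14]. We include a construction for completeness.

**Lemma 4.8.** *For small $\alpha>0$, both $\Omega_\alpha^+$ and $\Omega_\alpha^-$ are equivalent to ω-languages of deterministic nets.*

**Proof.** Use induction on the normal form $\alpha=\beta+\omega_1^m\omega^k$. If $k=0$, take an automaton for $\mathrm{Par}_m^\varepsilon$ and, if $\beta>0$, add exits to nets for $\Omega_\beta^\pm$.

Let $k\ge1$. If $\beta=0$, replace it by $1$, which does not change $\alpha$. Use counters $c_0,\dots,c_{k-1}$ and modes $(j,\varepsilon)$ with $0\le j\le k$. In mode $(0,\varepsilon)$ the net reads $\mathrm{Par}_m^\varepsilon$. In mode $(j,\varepsilon)$ with $j>0$ it increments $c_{j-1}$ at each step, and staying there forever is accepting if and only if $\varepsilon=+$. From every mode, special letters lead to the nets for $\Omega_\beta^\pm$, or to any mode $(i,\pm)$ with $i<k$ at the cost of decrementing $c_i$.

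Put $o(c)=\beta+\omega_1^m(\omega^{k-1}c_{k-1}+\dots+c_0)$. We claim that the modes $(j,\pm)$ with counters $c$ represent the two degrees $\Omega^\pm_\xi$, where $\xi=o(c)+\omega_1^m\omega^j$. Argue by induction on $\xi$. The exits available with counters $c$ have join $\Omega^+_{o(c)}\oplus\Omega^-_{o(c)}$, attained by decrementing the lowest non-zero counter, or by leaving to $\Omega_\beta^\pm$ if $c=0$. The claim follows from the sum operation if $j=0$, and from the limit construction if $j>0$. Start in mode $(k,\pm)$ with $c=0$. ∎

**End of Proof of Theorem 4.1.** Write $\deg L(\mathcal A)$ in base $\omega_1$. Suppose that some coefficient is at least $\omega^\omega$. Let $\omega_1^m\xi$ be the highest such term, and let $\beta$ be the sum of the higher terms. Then $\beta$ is small, so $U_\beta$ is given by a term. By Lemma 4.3, $z_0\in\Phi_m^{\omega^k}(U_\beta)$ for all $k$. Proposition 4.7 gives $z_0\in\Phi_m^{\xi+\omega}(U_\beta)$. Hence $\deg L(\mathcal A)\ge\beta+\omega_1^m(\xi+1)$, a contradiction.

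Thus $\deg L(\mathcal A)$ is small. Using Proposition 4.7, search through the small ordinals for the unique $\alpha$ with
$$z_0\in(U_\alpha^+\cup U_\alpha^-)\setminus(U_{\alpha+1}^+\cup U_{\alpha+1}^-).$$
Membership of $z_0$ in $U_\alpha^+$ and $U_\alpha^-$ tells which of the three cases holds. All these degrees occur by Lemma 4.8, since deterministic nets are closed under joins. ∎

**Corollary 4.9.** *For boundedly ambiguous nets $\mathcal A$ and $\mathcal B$, it is decidable whether $L(\mathcal A)\le_W L(\mathcal B)$. In particular, it is decidable whether $L(\mathcal A)$ is open, closed, $\mathbf\Sigma^0_2$ or $\mathbf\Pi^0_2$.*

Rough runs also solve the inclusion problem.

**Theorem 4.10.** *Given an arbitrary net $\mathcal B$ and a boundedly ambiguous net $\mathcal A$, one can decide whether $L(\mathcal B)\subseteq L(\mathcal A)$.*

**Proof.** An ω-word $x$ has a bounded number of infinite rough runs. It is rejected by $\mathcal A$ if and only if all those satisfying the Muller condition are eventually blocked. The property "$r_1,\dots,r_j$ are exactly the rough runs on $x$ satisfying the Muller condition" is ω-regular.

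Take the product of $\mathcal B$ with an automaton that guesses these runs and checks this property. Simulate each $r_i$ on private counters until a guessed moment, and then freeze them. Inclusion fails exactly when one can reach a configuration in which every copy is frozen at a failing guard and the product is live. This set of configurations is effectively semilinear, so its reachability is decidable. ∎

We finally show that the uniform bound on ambiguity is needed.

**Proposition 4.11.** *It is undecidable whether $L(\mathcal A)$ is open, for one-counter nets $\mathcal A$ with finitely many accepting runs on each ω-word. For unambiguous nets with any number of counters, the problem is Ackermann-hard.*

**Proof.** Let $V,W\subseteq\Sigma^*$ be accepted by nets with final states. Let $a\in\Sigma$ and $\Gamma=\Sigma\cup\{\#\}$. The ω-language
$$V\#a^\omega\ \cup\ W\#(\Gamma^\omega\setminus\{a^\omega\})$$
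is open if and only if $V\subseteq W$. The obvious net accepting it needs no additional counter and has finitely many accepting runs on each ω-word. It is unambiguous if the two given nets are deterministic. Inclusion is undecidable for one-counter nets [HMT13] and Ackermann-hard for deterministic nets [CH25]. ∎

## 5 Concluding Remarks

The high undecidability found in [Fin17] requires unbounded ambiguity. Under any uniform bound, Petri nets have the Wadge degrees of deterministic nets, and both Wadge reducibility and inclusion are decidable, as they are for finite automata.

We have not analysed the complexity of the algorithm. It would be interesting to know whether the lower bound of Proposition 4.11 is tight, and whether the deterministic case is elementary. Another problem is to determine the exact degrees obtained when both the number of counters and the ambiguity are fixed.

## References

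- [BGLZ24] P. Bergsträßer, M. Ganardi, A. W. Lin, G. Zetzsche. Ramsey quantifiers in linear arithmetics. POPL 2024.
- [CFH20] W. Czerwiński, D. Figueira, P. Hofman. Universality problem for unambiguous VASS. CONCUR 2020.
- [CH25] W. Czerwiński, P. Hofman. Language inclusion for boundedly-ambiguous vector addition systems is decidable. *Log. Methods Comput. Sci.* 21(1), 2025.
- [Dup01] J. Duparc. Wadge hierarchy and Veblen hierarchy, part I. *J. Symbolic Logic* 66, 2001.
- [Dup03] J. Duparc. A hierarchy of deterministic context-free ω-languages. *Theoret. Comput. Sci.* 290, 2003.
- [DFR01] J. Duparc, O. Finkel, J.-P. Ressayre. Computer science and the fine structure of Borel sets. *Theoret. Comput. Sci.* 257, 2001.
- [DFR14] J. Duparc, O. Finkel, J.-P. Ressayre. The Wadge hierarchy of Petri nets ω-languages. In *Logic, Computation, Hierarchies*, De Gruyter, 2014.
- [Fin01] O. Finkel. An effective extension of the Wagner hierarchy to blind counter automata. CSL 2001.
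- [Fin17] O. Finkel. Wadge degrees of ω-languages of Petri nets. arXiv:1712.07945.
- [FS21] O. Finkel, M. Skrzypczak. On the expressive power of non-deterministic and unambiguous Petri nets over infinite words. *Fund. Inform.* 183, 2021.
- [GCL25] R. Guttenberg, W. Czerwiński, S. Lasota. Reachability and related problems in vector addition systems with nested zero tests. arXiv:2502.07660.
- [HMT13] P. Hofman, R. Mayr, P. Totzke. Decidability of weak simulation on one-counter nets. LICS 2013.
- [HS98] N. Hindman, D. Strauss. *Algebra in the Stone–Čech Compactification*. De Gruyter, 1998.
- [Jan90] P. Jančar. Decidability of a temporal logic problem for Petri nets. *Theoret. Comput. Sci.* 74, 1990.
- [Lan69] L. H. Landweber. Decision problems for ω-automata. *Math. Systems Theory* 3, 1969.
- [Ler11] J. Leroux. Vector addition system reachability problem: a short self-contained proof. POPL 2011.
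- [Ler12] J. Leroux. Vector addition systems reachability problem (a simpler solution). Turing-100, 2012.
- [Rei08] K. Reinhardt. Reachability in Petri nets with inhibitor arcs. *Electron. Notes Theor. Comput. Sci.* 223, 2008.
- [Sel03] V. Selivanov. Wadge degrees of ω-languages of deterministic Turing machines. *RAIRO Theor. Inform. Appl.* 37, 2003.
- [Skr17] M. Skrzypczak. Büchi VASS recognise ω-languages that are $\Sigma^1_1$-complete. arXiv:1708.09658.
- [Val83] R. Valk. Infinite behaviour of Petri nets. *Theoret. Comput. Sci.* 25, 1983.
- [VJ85] R. Valk, M. Jantzen. The residue of vector sets with applications to decidability problems in Petri nets. *Acta Inform.* 21, 1985.
- [Wad83] W. Wadge. *Reducibility and Determinateness on the Baire Space*. PhD thesis, Berkeley, 1983.
- [Wag79] K. Wagner. On ω-regular sets. *Inform. and Control* 43, 1979.

## Annexe 1: Cones of Petri Sets

Vector spaces are over $\mathbb Q$. A *cell* is a set defined by finitely many homogeneous linear equations and strict inequalities. Cells are closed under sums, intersections and linear preimages. "For all sufficiently divisible $m$" means for all positive multiples of some positive integer.

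Fix a Petri set $R=\{x\mid c\to^*(x,c')\}$. A *derivation* is a firing sequence $\sigma$ from $c$ to some $(x,c')$, and we put $\mathrm{val}\,\sigma=x$. For a marking $e$, let
$$T_e=\{(r,r')\mid r,r'\ge0,\ e+r\to^*e+r'\}.$$
This relation is reflexive, transitive and monotone, hence closed under sums. It increases with $e$.

Let $\sigma$ be a firing sequence with markings $e_0,\dots,e_n$ and transitions $t_1,\dots,t_n$. Write $\sigma\trianglelefteq\rho$ if $\rho$ has the form
$$e_0+u_0\to^*e_0+u_1\xrightarrow{t_1}e_1+u_1\to^*\cdots\xrightarrow{t_n}e_n+u_n\to^*e_n+u_{n+1},\tag{2}$$
with $u_0=0$ and all $u_i\ge0$. By the lemmas of Dickson and Higman, this is a well-quasi-order on derivations [Jan90, Ler11]. For a derivation $\sigma$, put
$$P_\sigma=\{\mathrm{val}\,\rho-\mathrm{val}\,\sigma\mid\rho\text{ a derivation},\ \sigma\trianglelefteq\rho\},\qquad C_\sigma=\mathbb Q_{>0}P_\sigma .$$
By the properties of $T_e$, the set $P_\sigma$ is an additive monoid that increases with $\sigma$, and $C_\sigma$ is a convex cone. The identity $mw-q=m(w-q)+(m-1)q$ gives:
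$$q\in P_\sigma,\ \ w-q\in C_\sigma\quad\Longrightarrow\quad mw-q\in P_\sigma\ \text{ for all sufficiently divisible }m.\tag{3}$$

The polyhedrality in the next lemma, and the finite graph used to prove it, are due to Leroux [Ler11, Ler12]. We also need certificates for boundary directions which are uniform in $\sigma$.

**Lemma A.1.** *One can attach to each derivation $\sigma$ a set $E_\sigma$ of pairs of vectors so that:*

1. *$E_\sigma$ contains $P_\sigma\times\{0\}$ and is closed under sums. If $(w,v)\in E_\sigma$, then $w+tv\in C_\sigma$ for all rational $t\ge0$.*
2. *For every subspace $V$, the closure of $C_\sigma\cap V$ is a polyhedral cone. If $v$ lies in this cone and $w$ in its relative interior, a positive multiple of $(w,v)$ belongs to $E_\sigma$.*
3. *For each $k$, the tuples $(\mathrm{val}\,\sigma,q,w_1,v_1,\dots,w_k,v_k)$, with $\sigma$ arbitrary, $q\in P_\sigma$ and all $(w_i,v_i)\in E_\sigma$, effectively form an extended Petri set.*

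**Proof.** At a marking $e$, allow two kinds of *steps* on pairs of non-negative integer vectors.

- $(r,v)\to(r',v)$, if $(r,r')\in T_e$.
- $(r,v)\to(r',v')$, if the following holds for some set $S$ of places on which $r$ and $r'$ are positive. In the net with $S$ deleted there are cycles $\gamma\trianglelefteq\gamma'$ at the projection of $e$, whose effects in the full net are $r'-r$ and $(r'-r)+(v'-v)$.

Put $(w,v)\in E_\sigma$ if finitely many steps at $e_0$, then at $e_1$, and so on up to $e_n$, lead from $(0,0)$ to $((w,0),(v,0))$.

(1) Steps are monotone, which gives closure under sums. Consider a step of the second kind and an integer $t\ge0$. Repeating $t$ times each segment inserted in $\gamma$ gives a cycle $\gamma_t\trianglerighteq\gamma$ with effect $(r'+tv')-(r+tv)$. In particular, $E_\sigma$ is closed under $(w,v)\mapsto(w,tv)$.

For large $m$, the sequence $\gamma_t^m$ can be fired from $e+m(r+tv)$, because each repetition starts with at least $m$ tokens in each place of $S$. So $m(r+tv,r'+tv')\in T_e$. The same holds for steps of the first kind. Composing gives $w+tv\in C_\sigma$, and convexity extends this to rational $t$.

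(2) Let $\mathcal M$ be the monoid of tuples $(u_i)$ as in (2) with $u_{n+1}\in V\times\{0\}$. Fix $i$, write $e=e_i$, and let $\mathcal M_i$ be the monoid of the pairs $(u_i,u_{i+1})$. Call $y$ *intermediate* if $(r,y),(y,s)\in T_e$ for some $(r,s)\in\mathcal M_i$. Intermediate vectors are closed under sums, so one of them has a support $S$ containing the supports of all the others. Both components of every pair in $\mathcal M_i$ are intermediate.

Suppose that $e+r\to^*x\to^*e+s$ and $e+r'\to^*x'\to^*e+s'$, with $(r,s),(r',s')\in\mathcal M_i$ and $x\le x'$. Then
$$e+r+r'\to^*x'+r\to^*e+r+s+(x'-x)\to^*x'+s\to^*e+s+s'.$$
So $r+s+x'-x$ is intermediate, and $x=x'$ outside $S$. By Dickson's lemma, such markings $x$ have only finitely many projections outside $S$. The projected firing sequences are therefore cycles through the projection of $e$, whose union is a finite graph $G_i$.

Consider the non-negative rational tuples $(v_i)$ such that $v_0=0$, $v_{n+1}=(v,0)$ with $v\in V$, and each $v_{i+1}-v_i$ is a non-negative combination of effects of simple cycles of $G_i$. The resulting vectors $v$ form a polyhedral cone $K$ containing $C_\sigma\cap V$.

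By summing elements of $\mathcal M$, choose $(u_i)\in\mathcal M$ such that, for each $i$,
$$e_i+u_i\to^*e_i+y\to^*e_i+y'\to^*e_i+u_{i+1},$$
where $y,y'$ are positive on the corresponding set $S$ and the middle sequence projects to a cycle visiting every vertex of $G_i$. Any cycles of $G_i$ can be inserted in that cycle. Write $u_{n+1}=(w_0,0)$. Clearing denominators, we get $(w_0,mv)\in E_\sigma$ for each $v\in K$ and some $m\ge1$. By part (1), $K$ is the closure of $C_\sigma\cap V$.

If $w$ is relatively interior, then $tmw-w_0\in C_\sigma$ for large $t$. Hence $tm(w,v)=(w_0,tmv)+(tmw-w_0,0)$ has a multiple in $E_\sigma$.

(3) As relations on triples $(e,r,v)$, both kinds of steps are monotone. The first kind is a Petri set. The second is an extended Petri set. Indeed, pairs $\gamma\trianglelefteq\gamma'$ are generated, following (2), by the closure of a monotone Petri relation. This relation acts on the current marking of $\gamma$, on the surplus $u_i$, and on counters for the transitions used in $\gamma$ and in the inserted segments. One more closure fires the transitions of $\sigma$ and performs steps on each of the $k$ pairs, together with steps of the first kind for $q$. ∎

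A list $\mathbf p=(p_1,\dots,p_k)$ *leads into* a convex cone $C$, written $\mathbf p\rightsquigarrow C$, if
$$\text{for all large }t_1,\ \text{for all large }t_2,\ \dots,\ \text{for all large }t_k,\qquad \textstyle\sum_jt_jp_j\in C .$$
We abbreviate this sequence of integer quantifiers by "eventually". It commutes with finite conjunctions and is invariant under translations of $(t_j)$. This has three consequences.

- If $\mathbf p\rightsquigarrow C$, the sum is eventually interior to $C\cap\mathrm{span}\,\mathbf p$, relative to that span.
- If $\mathbf h\rightsquigarrow C$, then $\mathbf p\rightsquigarrow C+\mathrm{span}\,\mathbf h$ if and only if the concatenation $\mathbf p\mathbf h$ leads into $C$.
- A linear form is eventually positive on the sum if and only if its last non-zero value on the list exists and is positive.

**Lemma A.2.** *Suppose given Petri sets $R_i$, a semilinear set $S$, and finitely many* constraints *$(i;A_1,\dots,A_k)$, where the $A_j$ are integer matrices with $N$ columns. Some constraints are distinguished. One can decide whether there are derivations $\sigma_i$ of $R_i$, vectors $q_i\in P_{\sigma_i}$ and $\theta\in\mathbb Q^N$ such that:*

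- *$(\mathrm{val}\,\sigma_i,q_i)_i\in S$;*
- *$(A_1\theta,\dots,A_k\theta)\rightsquigarrow C_{\sigma_i}$ for every constraint;*
- *$-q_i\in C_{\sigma_i}+\mathrm{span}(A_1\theta,\dots,A_k\theta)$ for every distinguished constraint.*

**Proof.** We replace $\theta$ by a finite forest of unknown vectors in $\mathbb Z^N$, with levels $0,\dots,N+1$. For each constraint there are roots $\theta_1,\dots,\theta_k$, and each node $\theta$ of level at most $N$ has children $\theta_{jl}$ for $1\le j<l\le k$. Put
$$v_j(\theta)=A_j\theta+\sum_{l>j}A_l\theta_{jl}.$$
We require $(v_1(\theta),v_j(\theta))\in E_{\sigma_i}$ for all these nodes, all constraints and all $j$. For a distinguished constraint, we also require $(-q_i+\sum_lA_l\theta_l,\,0)\in E_{\sigma_i}$. By Lemma A.1(3) and Theorem 2.2, one can decide whether these requirements and the condition on $S$ can be met. We show that, for fixed $\sigma_i$ and $q_i$, a forest exists if and only if a solution $\theta$ exists.

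Let $\theta$ be a solution, and fix a constraint. Let $K$ be the closure of $C_{\sigma_i}\cap\mathrm{span}(A_j\theta)_j$. Every facet form of $K$ has positive last non-zero value on the list $(A_j\theta)$. So there are positive integers $r_{jl}$ such that $A_j\theta+\sum_{l>j}r_{jl}A_l\theta$ lies in $K$ for all $j$, and in its relative interior for $j=1$. By Lemma A.1(2), a node $m\theta$ with children $mr_{jl}\theta$ meets the requirements when $m$ is sufficiently divisible. By (3), the requirements at the roots can be met by arbitrarily divisible positive multiples of $\theta$. This gives a forest.

Conversely, take a forest. For some $n\le N$, the nodes of level at most $n$ span the same space as those of level at most $n+1$. Let $\Theta$ be the former family of nodes, and let $\theta^*$ be its sum. Fix a constraint and put
$$W_j=\mathrm{span}\{A_l\theta\mid l>j,\ \theta\in\Theta\}.$$
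Then $v_j(\theta)-A_j\theta\in W_j$ for $\theta\in\Theta$. By downward induction on $j$, the space $W_j$ is also spanned by the $v_l(\theta)$ with $l>j$ and $\theta\in\Theta$. Thus $A_j\theta^*$ is $\sum_{\theta\in\Theta}v_j(\theta)$ plus a linear combination of these later vectors.

It follows that, for any fixed $u\in W_0$, the vector $\sum_jt_jA_j\theta^*-u$ is eventually a combination of all the $v_j(\theta)$ with positive coefficients. It then lies in $C_{\sigma_i}$ by Lemma A.1(1). Taking $u=0$, and then $u=\sum_lA_l\theta_l$, shows that $\theta^*$ is a solution. ∎

An *expansion* of a list is obtained by replacing each entry $v$ with one of the three lists
$$\big((v,v)\big),\qquad\big((v,0),(0,v)\big),\qquad\big((0,v),(v,0)\big),$$
called constant, increasing and decreasing. A *clique* of a relation $B$ is a sequence with $(y_i,y_j)\in B$ for all $i<j$. The next lemma is related to the normal forms for infinite cliques in [BGLZ24], but concerns arbitrarily long finite ones.

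**Lemma A.3.** *If a cell $B\subseteq\mathbb Q^D\times\mathbb Q^D$ has cliques of every finite length, then some list of $2D$ vectors has an expansion leading into $B$.*

**Proof.** Describe $B$ by strict and weak inequalities on forms $f(y,y')=f_1(y)+f_2(y')$. Suppose that some inequality is strict. We claim that there is an expansion of a single vector on which not all forms vanish, and on which each form either vanishes or has positive last non-zero value.

The claim suffices. Remove the forms that do not vanish on this expansion and repeat, placing each new vector to the left, until no strict inequality remains. The span of the expansions grows at each stage, so there are at most $2D$ stages. Pad the list with zero vectors.

If some $v$ has $f(v,v)\ge0$ for all $f$, with at least one strict inequality, use its constant expansion. Otherwise, by Stiemke's theorem of the alternative, there are $a_f>0$ with $\sum_fa_f(f_1+f_2)=0$. For $g=\sum_fa_ff_2$ we then have
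$$\sum_fa_ff(y,y')=g(y')-g(y).$$

By Ramsey's theorem and compactness, there is a clique $(y_i)_{i\in\mathbb Z}$, with coordinates in an ordered $\mathbb Q$-vector space, which is indiscernible: the sign of a rational linear form on an increasing tuple of the $y_i$ does not depend on the tuple. The values $g_i=g(y_i)$ increase strictly. Suppose that $g_k-g_j\ge g_j-g_i$ for all $i<j<k$. The other case is symmetric and yields a decreasing expansion.

Let $J$ be the subspace of elements bounded in absolute value by a multiple of $g_2-g_0$. Since $g_n-g_0\ge2^{n-2}(g_2-g_0)$, indiscernibility gives $g_3-g_0\notin J$. On the other hand, $J$ contains $f(y_i,y_j)$ for $0\le i<j\le2$. It therefore contains
$$f(y_1,y_1)=f(y_1,y_2)-f(y_0,y_2)+f(y_0,y_1).$$

Put $v=y_3-y_1$ and $v'=y_4-y_1$. In the ordered quotient by $J$,
$$f_2(v)=f(y_1,y_3)\ge0,\qquad f_1(v)+f_2(v')=f(y_3,y_4)\ge0 .$$
If $f_2(v)=0$ there, then $f_2(v')=0$ by indiscernibility, so $f_1(v)\ge0$. Also $g(v)\ne0$, so some $f_2(v)$ is positive. A finite pattern of signs of rational linear forms that occurs over an ordered $\mathbb Q$-vector space also occurs over $\mathbb Q$. We obtain a rational vector whose increasing expansion proves the claim. ∎

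## Annexe 2: Proof of Theorem 4.5

### Witnesses

Regard $\kappa_\ell$ and $\lambda_\ell$ as positions in the program, placed in this order at the opening bracket of $\ell$ and equal if $\ell$ is free. We call them the *cuts* of $\ell$. A cut is *before* $\ell$ if it precedes $\kappa_\ell$. It is *inside* $\ell$ if it is $\lambda_\ell$ or a cut of a loop nested in $\ell$.

Consider derivations $\sigma_0$ of $R_0$ and $\sigma_\ell$ of $R_\ell$, with monoids $P_0,P_\ell$ and cones $C_0,C_\ell$. Suppose that each cut $s$ of each loop $\ell$ is given a subspace $V_s$ of the ambient space of $R_\ell$. Let $Y_s$ be the convex cone of all $y\in C_0$ which vanish at the points to the left of $s$ and satisfy, for every loop $\ell$,
$$(y|\ell,y|\ell)\in C_\ell+V_{\kappa_\ell}\qquad\text{if $s$ is before $\ell$},\tag{4}$$
$$(y|\ell,0)\in C_\ell+V_{\lambda_\ell}\quad\text{and}\quad(0,y|\ell)\in C_\ell\qquad\text{if $s$ is inside $\ell$}.\tag{5}$$

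A *witness* consists of such derivations and of two lists $\mathbf v^s,\mathbf h^s$ for each cut $s$ of each loop $\ell$:

- if $s=\lambda_\ell$, then $\mathbf v^s$ is a single vector $v\in\mathbb Q^D$ and $\mathbf h^s=((0,v|\ell))$;
- if $s=\kappa_\ell\ne\lambda_\ell$, then $\mathbf v^s$ has length $2D$ and $\mathbf h^s$ is an expansion of its restriction to $\ell$.

With $V_s=\mathrm{span}\,\mathbf h^s$, we require:

- **(W1)** $\mathbf v^s\rightsquigarrow Y_s$ and $\mathbf h^s\rightsquigarrow C_\ell$, for each cut $s$ of each loop $\ell$.
- **(W2)** With $z=\mathrm{val}\,\sigma_0$, each vector $q_\ell=\mathrm{val}\,\sigma_\ell-(z|\ell,z|\ell)$ satisfies $q_\ell\in P_\ell$ and $-q_\ell\in C_\ell+V_{\kappa_\ell}$.

There are finitely many choices for the kinds of the expansions. Fix one, and let $\theta$ collect the coordinates of the lists $\mathbf v^s$ that are not required to vanish. Leading into $C_\ell+V_s$ can be expressed by appending $\mathbf h^s$ and leading into $C_\ell$. So (W1) and (W2) form an instance of Lemma A.2, and the existence of a witness is decidable.

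### Proof of (1)

Take a witness. For a cut $s$ of $\ell$, consider the monoid $A_s=P_\ell-(P_\ell\cap V_s)$. By (W1), $P_\ell\cap V_s$ spans $V_s$, so every element of $C_\ell+V_s$ has a positive multiple in $A_s$. Since $q_\ell\in P_\ell$, condition (W2) then gives $-q_\ell\in A_{\kappa_\ell}$. Moreover, if $w$ is interior to $C_\ell\cap V_s$ relative to $V_s$, then (3) gives
$$a\in A_s\quad\Longrightarrow\quad a+mw\in P_\ell\ \text{ for all sufficiently divisible }m.\tag{6}$$

Define $M_s$ like $Y_s$, replacing $C_0$ by $P_0$, the sets $C_\ell+V_{s'}$ by $A_{s'}$, and the last $C_\ell$ of (5) by $P_\ell$. All sufficiently divisible multiples of an element of $Y_s$ belong to $M_s$.

The strategy keeps an *increment* $y_s\in M_s$ for each cut $s$ to the left of the current position. Its *plan* is $z+\sum_sy_s$, which belongs to $z+P_0\subseteq R_0$. At each point it plays the value given by the plan. Since $y_s$ vanishes to the left of $s$, the plan always agrees with the latest values of the points to the left of the current position. It remains to choose the increments.

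*Entering a loop $\ell$.* Let $x$ be the current plan. By (4),
$$a:=(x|\ell,x|\ell)-\mathrm{val}\,\sigma_\ell=-q_\ell+\sum_{s\text{ before }\ell}(y_s|\ell,y_s|\ell)\ \in A_{\kappa_\ell}.$$
Suppose that $\ell$ is bounded and that $N$ is announced. Write $\mathbf v^{\kappa_\ell}=(v_j)$. We choose vectors $y(i)=\sum_jt_j(i)v_j$ for $1\le i\le N$, treating the indices $j$ in order. If $v_j$ has a constant expansion, take all $t_j(i)$ equal. If its expansion is increasing, choose $t_j(1),\dots,t_j(N)$ successively. If it is decreasing, choose them in the reverse order.

Take each scalar large enough in terms of the previous ones. By (W1), every $y(i)$ lies in $Y_{\kappa_\ell}$, and every pair $(y(i)|\ell,y(i+1)|\ell)$ is interior to $C_\ell\cap V_{\kappa_\ell}$. After multiplying all the $y(i)$ by one sufficiently divisible integer, (6) gives
$$y(i)\in M_{\kappa_\ell},\qquad a+(y(i)|\ell,y(i+1)|\ell)\in P_\ell .$$
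Use $y(i)$ as the increment of $\kappa_\ell$ in pass $i$. For either kind of loop, use $y_{\lambda_\ell}=0$ in the first pass.

*Starting a later pass of $\ell$.* Let $x^{\rm old}$ be the plan at the end of the preceding pass. Discard the increments inside $\ell$ and, if $\ell$ is bounded, update that of $\kappa_\ell$. Call the result $x^{\rm new}$. Then
$$(x^{\rm old}|\ell,x^{\rm new}|\ell)-\mathrm{val}\,\sigma_\ell\in A_{\lambda_\ell}.$$
Indeed, the discarded increments contribute vectors $(y_s|\ell,0)\in A_{\lambda_\ell}$. The rest lies in $P_\ell$ if $\ell$ is bounded, and equals $a\in A_{\lambda_\ell}$ if $\ell$ is free.

By (6), a sufficiently divisible multiple of the vector $\mathbf v^{\lambda_\ell}$, used as $y_{\lambda_\ell}$, brings the pair into $\mathrm{val}\,\sigma_\ell+P_\ell\subseteq R_\ell$. Further increments within this pass contribute only vectors $(0,y_s|\ell)\in P_\ell$. The plan therefore satisfies Definition 4.4 at every point. ∎

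### Proof of (2)

Fix a generically winning strategy.

**Step 1: ultrafilters on a Petri set.** Choose a derivation $\rho(x)$ for each element $x$ of each set of the specification. For an ultrafilter $\mathcal U$ on one of these sets, let
$$I(\mathcal U)=\{\sigma\mid\sigma\trianglelefteq\rho(x)\text{ for almost all }x\}.$$
The complement of $I(\mathcal U)$ is upward closed, hence generated by finitely many derivations. So $\rho(x)\in I(\mathcal U)$ for almost all $x$, and $I(\mathcal U)$ is directed. Write $I_0$ and $I_\ell$ for the sets obtained from the laws of $X$ and of $(X|\ell,X'|\ell)$.

Let $V(\mathcal U)$ be the direction of the smallest affine subspace containing almost all $x$. Take $x_0$ in that subspace with $\sigma=\rho(x_0)\in I(\mathcal U)$. Almost every $x_0$ will do. For almost all $x$ we have $x-x_0\in P_\sigma\cap V(\mathcal U)$, so this monoid spans $V(\mathcal U)$. By Lemma A.1, the interior $O$ of $C_\sigma\cap V(\mathcal U)$ in $V(\mathcal U)$ is a non-empty cell.

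Each facet form of $O$ is non-negative on almost all $x-x_0$, takes discrete values, and is not a.s. constant. So it a.s. exceeds any given number. Hence
$$\tilde x-x\in O\quad\text{a.s., when $x$ and then $\tilde x$ are drawn from }\mathcal U.\tag{7}$$

Call a cell *admissible* for $R_\ell$ if it is contained in $C_\sigma$ for some $\sigma\in I_\ell$, and similarly for $R_0$. Sums of admissible cells are admissible, by directedness. Suppose that $\mathcal U$ is the law of $X$, or of an $\ell$-pair, conditional on the past of a mark. For almost all pasts, $\rho(x_0)$ can be chosen in $I_0$ or $I_\ell$, so the cell in (7) is admissible.

**Step 2: subspaces attached to marks.** Let $\xi$ be an integer vector depending on the draws. Let $s$ be a mark, and let $h_s$ be the prefix of the execution preceding it. Define $V(\xi,s)$ as the common kernel of the linear forms $\varphi$ for which $|\varphi(\xi)|$ is a.s. bounded by a function of $h_s$. This space depends only on the joint law of $\xi$ and $h_s$, and it decreases when $s$ moves later.

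Only finitely many pasts produce a given prefix. So these forms are exactly those which, for almost all pasts $a$, are a.s. constant under the conditional law $\mathcal U_a$ of $\xi$. Consequently $V(\mathcal U_a)\subseteq V(\xi,s)$ for almost all $a$. Moreover, these spaces span $V(\xi,s)$ as $a$ ranges over any set of such pasts belonging to the ultrafilter.

Let $X^-,X,X^+$ be threads through three selected passes of one execution of $\ell$, in this order. For a cut $s$ of $\ell$, viewed as a mark of $X$, put
$$\widehat V_s=V\big((X^-|\ell,X|\ell),s\big),\qquad W_\ell=V(X|\ell,\lambda_\ell).$$
The past of $\lambda_\ell$ determines $X^-|\ell$, so $\widehat V_{\lambda_\ell}=\{0\}\times W_\ell$. Forgetting the pass of $X$ while keeping its mark $\bullet$ gives
$$V(X^+|\ell,\lambda_\ell)=W_\ell,\qquad\text{where $\lambda_\ell$ is the mark of $X$}.\tag{8}$$
Given the past of the mark $\kappa_\ell$ of $X$, the pairs $(X^-|\ell,X|\ell)$ and $(X^-|\ell,X^+|\ell)$ have the same law, by homogeneity. They lie a.s. in the same smallest affine subspace, so
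$$(0,\ X^+|\ell-X|\ell)\in\widehat V_{\kappa_\ell}\quad\text{a.s.}\tag{9}$$

**Step 3: the lists.** Fix a cut $s$ of a loop $\ell_0$. Select three passes in every loop, and let $X$ be the thread through the middle ones. If $s=\kappa_{\ell_0}\ne\lambda_{\ell_0}$, replace the pass of $\ell_0$ used by $X$ with $N$ selected passes, giving threads $X_1,\dots,X_N$. Otherwise put $N=1$ and $X_1=X$. For each loop $\ell$, each $X_i$ has neighbours $X_i^-$ and $X_i^+$ as in Step 2.

Fix a past $a$ of the mark $s$. Draw the remainder of the execution twice in succession. Let $y_i$ be the second value of $X_i$ minus the first, and define $y_i^\pm$ likewise. For almost all $a$, the following hold a.s., by (7).

- The vector $y_i$ vanishes to the left of $s$ and lies in an admissible cell for $R_0$.
- If $s$ is before $\ell$, then $(y_i|\ell,y_i^+|\ell)$ lies in an admissible cell. By (9), $(y_i|\ell,y_i|\ell)$ lies in this cell plus $\widehat V_{\kappa_\ell}$.
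- If $s$ is inside $\ell$, then again $(y_i|\ell,y_i^+|\ell)$ lies in an admissible cell, and $y_i^+|\ell\in W_\ell$ by (8). So $(y_i|\ell,0)$ lies in this cell plus $\widehat V_{\lambda_\ell}$. Also $y_i^-|\ell=0$, so $(0,y_i|\ell)$ lies in an admissible cell.
- If $s=\lambda_{\ell_0}$, the vector $(0,y_1|\ell_0)$ lies in an admissible cell $O_a$. Otherwise all $(y_i|\ell_0,y_j|\ell_0)$ with $i<j$ do. The cell $O_a$ is open in $V(\mathcal U_a)$, where $\mathcal U_a$ is the conditional law of the pair defining $\widehat V_s$.

By homogeneity, the conditional laws involved do not depend on $i$, $j$ or $N$. So the same pasts and the same cells work for every $N$. Let $F_a$ be the cell defined by the conditions on $y_i$ in the first three items.

Choose finitely many such pasts whose spaces $V(\mathcal U_a)$ span $\widehat V_s$. Put $F=\sum_aF_a$ and $O=\sum_aO_a$, and add the corresponding families $(y_i)$. The cell $O$ is admissible and open in $\widehat V_s$. If $s=\lambda_{\ell_0}$, we obtain $v\in F$ with $(0,v|\ell_0)\in O$. Otherwise the cell
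$$\{(y,y')\in F\times F\mid(y|\ell_0,y'|\ell_0)\in O\}$$
has cliques of every length, and Lemma A.3 applies. In both cases we obtain lists with $\mathbf v^s\rightsquigarrow F$ and $\mathbf h^s\rightsquigarrow O$.

Do this for every cut. Only finitely many admissible cells have been used, so we can choose $\sigma_0\in I_0$ and $\sigma_\ell\in I_\ell$ whose cones contain them. The space $V_s=\mathrm{span}\,\mathbf h^s$ contains a point of $O$, which is open in $\widehat V_s$. Therefore
$$\widehat V_s\subseteq C_{\ell_0}+V_s.\tag{10}$$
As this holds for every cut, each cell $F$ is contained in the corresponding $Y_s$. This proves (W1). Both (W1) and (10) remain true when the derivations are enlarged.

**Step 4: the base point.** The group $G_\ell$ generated by $P_\ell\cap\widehat V_{\kappa_\ell}$ has finite index in the group of integer points of $\widehat V_{\kappa_\ell}$. The vectors $X|\ell$ and $X^+|\ell$ have the same law, so they are a.s. congruent modulo this index. By (9), a.s. $(0,X|\ell-X^+|\ell)\in G_\ell$.

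Choose one marked execution in which $\sigma_0\trianglelefteq\rho(X)$ and, for every $\ell$, both this membership and $\sigma_\ell\trianglelefteq\rho(X|\ell,X^+|\ell)$ hold. Put $z=X$. For each $\ell$ there are $q,q'\in P_\ell\cap\widehat V_{\kappa_\ell}$ with
$$(z|\ell,z|\ell)+q=(X|\ell,X^+|\ell)+q'\ \in\ \mathrm{val}\,\sigma_\ell+P_\ell .$$
Replace $\sigma_\ell$ by a larger derivation with this value, and replace $\sigma_0$ by $\rho(z)$. Then $q_\ell=q$, and (W2) follows from (10). ∎

### Proof of (3)

The loops in question are nested, and $X|\ell$ is the same vector of $\mathbb N^{dr}$ for all of them. The spaces $V(X|\ell,s)$ decrease along their successive cuts. Since there are more than $dr$ loops, one of them satisfies
$$V(X|\ell,\kappa_\ell)=V(X|\ell,\lambda_\ell)=W_\ell .$$
Given the past of $\kappa_\ell$, the vectors $X|\ell$ and $X^+|\ell$ have the same law. Their difference is therefore a.s. in $W_\ell$. Thus (9) holds for this loop with $\widehat V_{\lambda_\ell}$ in place of $\widehat V_{\kappa_\ell}$.

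Repeat Steps 3 and 4 with the same marked executions, omitting the cut $\kappa_\ell$ and using $\widehat V_{\lambda_\ell}$ wherever $\widehat V_{\kappa_\ell}$ was used. The resulting derivations and lists satisfy (W1) and (W2) with $\kappa_\ell=\lambda_\ell$. They form a witness for the specification in which $\ell$ is free. ∎
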